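\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\,dvol_g}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[Cosmological rigidity via a comparison principle]{Cosmological rigidity via a comparison principle for $p$-harmonic temporal functions}
\author{Claude}
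\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ohanyan's theorem that a timelike geodesically complete cosmological spacetime splits if and only if it carries a locally Lipschitz, weakly $p$-harmonic temporal function $f$ for some $p<1$. The proof rests on one fact: for the linearized $p$-d'Alembertian in dimension $n$, the function $f$ is harmonic and $|\nabla f|_g^{(n-p)/(n-1)}$ is superharmonic. Comparing the two on a compact slab shows that $f$ is proper, and properness forces the superharmonic function to be constant. We work directly with the weak solution and need neither De Giorgi--Nash--Moser theory nor Schauder estimates. The argument also covers $u$-harmonic temporal functions, which answers a question of Ohanyan.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

A spacetime is called \emph{cosmological} if it is globally hyperbolic, its Cauchy surfaces are compact, and it obeys the strong energy condition, i.e., $\Ric(V,V)\geq0$ for all timelike vectors $V$. By the Hawking--Penrose theorem, such spacetimes are generically incomplete. Bartnik \cite{Bartnik} proposed the following description of the exceptions.

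\begin{conjecture}[Bartnik's splitting conjecture]
Every timelike geodesically complete cosmological spacetime is isometric to $(\R\times\Sigma,dt^2-h)$ for a compact Riemannian manifold $(\Sigma,h)$ with $\Ric_h\geq0$.
\end{conjecture}

The classical strategy is to find a timelike line and invoke the Lorentzian splitting theorem \cite{Eschenburg,Galloway,Newman}. We refer to \cite{Minguzzi,Takahashi} for partial results and recent reformulations. A proof was announced in \cite{McCannOhanyan}, but the later works \cite{Minguzzi,Ohanyan,Takahashi} treat the conjecture as open.

An elliptic approach is based on the $p$-d'Alembertian
\begin{equation}
\square_pf:=-\Div(|\nabla f|_g^{p-2}\nabla f),\qquad p<1.
\end{equation}
This operator goes back to Mondino--Suhr \cite{MondinoSuhr}. Its ellipticity was observed by Beran et al.\ \cite{Octet}, and Braun, Gigli, McCann, Ohanyan and S\"amann \cite{Quintet} used it to reprove the Lorentzian splitting theorem. Ohanyan \cite{Ohanyan} then reduced Bartnik's conjecture to the existence of a global temporal solution of $\square_pf=0$. The purpose of this article is to give a simpler proof of that reduction.

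\subsection{Main results}

We use the same class of solutions as \cite{Ohanyan}.

\begin{definition}[Weakly $p$-harmonic temporal function]
Let $(M,g)$ be a spacetime, time oriented by a smooth vector field $X$, and let $p<1$. A locally Lipschitz function $f:M\to\R$ is \emph{temporal} if, on each compact set, both $g(\nabla f,\nabla f)$ and $g(X,\nabla f)$ are a.e.\ bounded below by a positive constant. Such a function is \emph{Cauchy temporal} if $\{f=s\}$ is a Cauchy surface for every $s\in\R$. It is \emph{weakly $p$-harmonic} if $\square_pf=0$ in the sense of distributions.
\end{definition}

The next statement contains the Liouville-type theorem \cite[Thm.\ 1.6]{Ohanyan}, which is (i)$\Rightarrow$(ii), and the splitting theorem \cite[Thm.\ 1.7]{Ohanyan}, which is (ii)$\Rightarrow$(iv).

\begin{Theorem}[Rigidity of $p$-harmonic temporal functions]
\label{thm: main}
Let $(M,g)$ be a cosmological spacetime, $p<1$, and $f:M\to\R$ a locally Lipschitz, weakly $p$-harmonic temporal function. The following are equivalent:
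\begin{enumerate}
\item $(M,g)$ is timelike geodesically complete.
\item $f$ is Cauchy temporal.
\item $f$ is proper, i.e., $\{|f|\leq R\}$ is compact for every $R>0$.
\item $f$ is smooth, $|\nabla f|_g$ is constant, and the flow of $\nabla f/|\nabla f|_g$ is an isometry from $(\R\times\Sigma,dt^2-h)$ onto $(M,g)$. Here $\Sigma:=\{f=0\}$ is compact and $h:=-g|_{T\Sigma}$ is a Riemannian metric with $\Ric_h\geq0$.
\end{enumerate}
\end{Theorem}

On a product, the coordinate $t$ is a $p$-harmonic temporal function. Thus (i)$\Rightarrow$(iv) immediately gives the reduction \cite[Thm.\ 1.8]{Ohanyan}:

\begin{Theorem}[Splitting $\Leftrightarrow$ weak solvability]
\label{thm: Bartnik}
A timelike geodesically complete cosmological spacetime splits as in Bartnik's conjecture if and only if, for some $p<1$, it admits a locally Lipschitz, weakly $p$-harmonic temporal function.
\end{Theorem}

Let us describe the proof. Let $L$ be the linearization of $-\square_p$ at $f$, let $n:=\dim M$, and set
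\begin{equation}
\label{eq: v}
v:=|\nabla f|_g^{\beta},\qquad \beta:=\frac{n-p}{n-1}>1.
\end{equation}
In Section \ref{sec: superharmonic} we show that
\begin{equation}
\label{eq: key}
Lf=0,\qquad Lv\geq0.
\end{equation}
In Section \ref{sec: Liouville} we compare $v$ and $f$ on the slab between two Cauchy surfaces. After a normalization, this gives $v\geq1-f/c$, where $c$ is the minimum of $f$ on the future boundary. Since $\beta>1$, an observer crossing the slab sees $f$ reach the value $c$ within a proper time proportional to $c$. In a complete spacetime $c$ must therefore diverge as the slab grows, so $f$ is proper. In Section \ref{sec: splitting} we use functions of $f$ as cutoffs to show that $v$ is constant, and the splitting follows.

\subsection{Discussion and outlook}

The proof in \cite{Ohanyan} has three parts, and each of them is removed or replaced here.

The first part proves smoothness of $f$ by De Giorgi--Nash--Moser and Schauder theory. We only need $f\in W^{2,2}_{loc}$, which takes one test function. Smoothness comes at the very end, from $\Hess f=0$.

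The second and longest part is the Liouville theorem. It is proved there by contradiction in thirteen steps on a noncompact sublevel set $\{f<L_*\}$. The steps involve a limiting ray, a finite energy estimate, a differential inequality for the quotient $|\nabla f|_g/(L_*-f)^{1/\beta}$ with respect to a weighted operator, and logarithmic cutoffs. Our main observation is that \eqref{eq: key} concerns two functions and \emph{one linear operator}. The weak maximum principle then applies to $v+f/c$ on a compact set, and none of those constructions is needed.

The third part derives the splitting from differential inequalities for integrals over the level sets of $f$. We simply use \eqref{eq: key} a second time.

Several ingredients are taken from \cite[Sec.\ 4]{Ohanyan}. These are the identity $Lf=0$, the exponent $1/\beta$, the minima of $f$ over a Cauchy foliation, and the idea of integrating a lower gradient bound along a geodesic. The weaker inequality $L|\nabla f|_g\geq0$ is also proved there. Our Bochner formula \eqref{eq: Bochner} is a case of the Bochner--Ohta identity of \cite{Quintet}. Lemma \ref{lem: W22} is Nirenberg's difference quotient method, and for this equation it has been recorded by Braun \cite{Braun}.

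The remaining ideas have Riemannian models. Inequality \eqref{eq: Kato} is the analogue of Yau's refined Kato inequality \cite{Yau}; see \cite{ChangChenWei,FMP} for $p$-harmonic versions. The bound $v\geq1-f/c$ is in the spirit of Colding's sharp gradient estimate for the Green function \cite{Colding}. The test function in Section \ref{sec: splitting} is the one from the parabolicity argument of Cheng--Yau \cite{ChengYau}; see also \cite{Grigoryan}. We prove all that we use of these results.

Two remarks at the end are not needed for the theorems above. Remark \ref{rem: smooth} recovers the local smoothness theorem \cite[Thm.\ 1.5]{Ohanyan}. Remark \ref{rem: u} extends Theorem \ref{thm: main} to the $u$-d'Alembertians arising from \cite{OhanyanSalamo}, as asked in \cite[Rem.\ 1.12]{Ohanyan}. To prove Bartnik's conjecture it would thus suffice to solve any one equation in this larger class. We do not address that existence problem.

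\subsection{Notation and conventions}

Spacetimes are smooth, connected, of dimension $n\geq2$ and of signature $(+,-,\dots,-)$. We write $g^*$ for the inverse metric, $\alpha^\sharp$ for the vector dual to a covector $\alpha$, and $|\cdot|_g$, $|\cdot|_{g^*}$ for the Lorentzian norms of timelike vectors and covectors. Pointwise statements about Sobolev functions hold almost everywhere.

By a \emph{test function} we mean a compactly supported function of class $W^{1,2}\cap L^\infty$. Let $Z\in L^2_{loc}$ be a vector field with $\Div Z\in L^1_{loc}$. Mollification shows that $\int\varphi\Div Z\dv=-\int d\varphi(Z)\dv$ for every test function $\varphi$. Consequently, $\Div(kZ)=k\Div Z+dk(Z)$ for every $k\in W^{1,2}_{loc}\cap L^\infty_{loc}$.

\section{Preliminaries}

We use three standard facts about a globally hyperbolic spacetime.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item If $K,K'$ are compact, then so is $J^+(K)\cap J^-(K')$ \cite[Sec.\ 6.6]{HawkingEllis}.
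\item There is a smooth Cauchy temporal function \cite{BernalSanchez}.
\item If $S$ is a smooth spacelike Cauchy surface, then each point of $I^+(S)$ lies on a future timelike geodesic that leaves $S$ orthogonally \cite[Thm.\ 14.44]{ONeill}.
\end{enumerate}

Given $p<1$ and a temporal function $f$, we always write
\begin{equation}
q:=1-p>0,\qquad w:=|\nabla f|_g,\qquad N:=\nabla f/w,\qquad J:=w^{p-1}N.
\end{equation}
Both $w$ and $1/w$ are locally bounded, and $f$ is weakly $p$-harmonic exactly when $\Div J=0$.

\begin{definition}[Linearized operator]
Let $A:T^*M\to TM$ be the derivative at $\xi=df$ of the fiberwise map $\xi\mapsto-|\xi|_{g^*}^{p-2}\xi^\sharp$, namely $A\alpha=w^{p-2}((2-p)\alpha(N)N-\alpha^\sharp)$. We set
\begin{equation}
L\psi:=-\Div(A\,d\psi),\qquad \langle\alpha,\alpha'\rangle_A:=\alpha(A\alpha').
\end{equation}
\end{definition}

In an orthonormal frame $e_0=N,e_1,\dots,e_{n-1}$ we have
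\begin{equation}
\label{eq: A}
A=w^{p-2}\operatorname{diag}(q,1,\dots,1),\qquad\text{and in particular}\qquad A\,df=qJ.
\end{equation}
Hence $\langle\cdot,\cdot\rangle_A$ is a positive definite inner product. We denote its norm by $|\cdot|_A$.

Lemmas \ref{lem: curves} and \ref{lem: W22} serve only to handle Lipschitz functions. Both are obvious if $f$ is smooth.

\begin{Lemma}[Growth along timelike curves]
\label{lem: curves}
Let $f$ be temporal and $\gamma$ a smooth future timelike curve of unit speed. If $k$ is continuous and $w\geq k$ a.e.\ on a neighborhood of $\gamma$, then $(f\circ\gamma)'\geq k\circ\gamma$ a.e. In particular, $f\circ\gamma$ is strictly increasing.
\end{Lemma}

\begin{proof}
Locally, choose coordinates $(s,y)$ in which $\gamma(s)=(s,0)$ and $\partial_s$ is future timelike. The reverse Cauchy--Schwarz inequality gives $\partial_sf\geq k|\partial_s|_g$ a.e. By Fubini's theorem,
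\[
f(b,y)-f(a,y)\geq\int_a^b(k|\partial_s|_g)(s,y)\,ds\qquad(a<b)
\]
for almost every $y$. By continuity, this also holds for $y=0$.
\end{proof}

\section{A superharmonic power of the gradient}
\label{sec: superharmonic}

\begin{Lemma}[Square integrable Hessian]
\label{lem: W22}
Every weakly $p$-harmonic temporal function $f$, $p<1$, belongs to $W^{2,2}_{loc}$.
\end{Lemma}

\begin{proof}
Work in a chart around a point $x_0$, with Euclidean norm $|\cdot|$. Since $f$ is Lipschitz and temporal, and $g,X$ are continuous, there is $\varepsilon>0$ such that on a small ball $B$ around $x_0$ the derivative $Df$ takes values in
\[
\mathcal K:=\{\xi:\ |\xi|\leq1/\varepsilon,\ g^*_{x_0}(\xi,\xi)\geq\varepsilon,\ \xi(X_{x_0})\geq0\}.
\]
This set is the intersection of a ball with a solid hyperboloid, so it is compact and convex. After shrinking $B$, its elements are future timelike at every point of $\overline B$. The equation reads
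\begin{equation}
\label{eq: F}
\partial_i\big(F^i(x,Df)\big)=0,\qquad F^i(x,\xi):=-\sqrt{|\det g|}\;|\xi|_{g^*}^{p-2}g^{ij}\xi_j.
\end{equation}
The map $F$ is smooth near the compact convex set $\overline B\times\mathcal K$, and $\partial_\xi F$ is positive definite there by \eqref{eq: A}. On this set $F$ is therefore Lipschitz, and $(F(x,\xi)-F(x,\xi'))\cdot(\xi-\xi')\geq\lambda|\xi-\xi'|^2$ for some $\lambda>0$.

Fix $\eta\in C_c^\infty(B)$. Let $z$ and $Z$ be the difference quotients of $f$ and of $F(\cdot,Df)$ in a coordinate direction, with the same small step. Near the support of $\eta$ we have
\[
\partial_iZ^i=0,\qquad |z|\leq C,\qquad |Z|\leq C(1+|Dz|),\qquad Z\cdot Dz\geq\lambda|Dz|^2-C|Dz|,
\]
with $C$ independent of the step. Testing the first relation with $\eta^2z$ gives
\[
\lambda\|\eta Dz\|_{L^2}^2\leq C\int\eta^2|Dz|\,dx-2\int\eta z\,Z\cdot D\eta\,dx\leq C'\big(1+\|\eta Dz\|_{L^2}\big).
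\]
So the difference quotients $Dz$ of $Df$ are bounded in $L^2_{loc}(B)$, which proves the claim.
\end{proof}

The following proposition is the only curvature computation needed for $f$.

\begin{Proposition}[Superharmonicity]
\label{prop: key}
Let $(M,g)$ obey the strong energy condition, and let $f$ be a weakly $p$-harmonic temporal function, $p<1$. Let $v=w^\beta$ be as in \eqref{eq: v}. Then $v\in W^{1,2}_{loc}\cap L^\infty_{loc}$, and
\[
Lf=0,\qquad 0\leq Lv\in L^1_{loc}.
\]
Moreover, if $v$ is constant, then $\Hess f=0$.
\end{Proposition}

\begin{proof}
By \eqref{eq: A}, $Lf=-q\Div J=0$. By Lemma \ref{lem: W22} and the chain rule, $J$ and all powers of $w$ are of class $W^{1,2}_{loc}\cap L^\infty_{loc}$, and
\begin{equation}
\label{eq: nabla J}
dw=\Hess f(N,\cdot),\qquad \nabla_VJ=-A\Hess f(V,\cdot),\qquad\text{hence}\qquad\nabla_JJ=-w^{p-1}A\,dw.
\end{equation}

For a smooth vector field $Y$, commuting covariant derivatives gives
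\[
\Div\big(\nabla_YY-(\Div Y)Y\big)=\tr\big((\nabla Y)^2\big)-(\Div Y)^2+\Ric(Y,Y).
\]
The field on the left and the function on the right are quadratic in $(Y,\nabla Y)$. By approximation, the identity thus holds distributionally for all $Y\in W^{1,2}_{loc}$. For $Y=J$ it becomes
\begin{equation}
\label{eq: Bochner}
\Div(\nabla_JJ)=\tr\big((\nabla J)^2\big)+\Ric(J,J)\geq\tr\big((\nabla J)^2\big).
\end{equation}

Write $f_{ab}:=\Hess f(e_a,e_b)$ in the frame of \eqref{eq: A}, and let $i,j$ run from $1$ to $n-1$. By \eqref{eq: nabla J}, the equation $\Div J=0$ says that $qf_{00}+\sum_if_{ii}=0$. The Cauchy--Schwarz inequality then gives $\sum_{i,j}f_{ij}^2\geq q^2f_{00}^2/(n-1)$. Since $2\geq n/(n-1)$, we obtain
\begin{equation}
\label{eq: Kato}
\begin{aligned}
\tr\big((\nabla J)^2\big)&=w^{2p-4}\Big(q^2f_{00}^2+2q\sum_if_{0i}^2+\sum_{i,j}f_{ij}^2\Big)\\
&\geq\frac{nq}{n-1}\,w^{2p-4}\Big(qf_{00}^2+\sum_if_{0i}^2\Big)=\frac{nq}{n-1}\,w^{p-2}|dw|_A^2.
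\end{aligned}
\end{equation}
Now put $k:=|J|_g^{-n/(n-1)}$, so that $dk=\frac{nq}{n-1}\frac kw\,dw$. Combining \eqref{eq: nabla J}--\eqref{eq: Kato} yields
\begin{equation}
\label{eq: div}
\Div(k\nabla_JJ)=k\Big(\Div(\nabla_JJ)-\frac{nq}{n-1}\,w^{p-2}|dw|_A^2\Big)\geq0,
\end{equation}
and this function is locally integrable. As $k=w^{\beta-p}$, we have $-A\,dv=\beta k\nabla_JJ$. So \eqref{eq: div} says that $Lv\geq0$.

If $v$ is constant, then $\nabla_JJ=0$ by \eqref{eq: nabla J}. Hence $\tr((\nabla J)^2)\leq0$ by \eqref{eq: Bochner}, and the first line of \eqref{eq: Kato} gives $\Hess f=0$.
\end{proof}

\begin{remark}[The model solution]
On the timelike past of the origin in Minkowski space, let $\varrho$ be the time separation to the origin. The function $f=-\varrho^{(n-p)/(1-p)}$ is temporal and $p$-harmonic, and $v$ is a constant multiple of $f$. This explains the value of $\beta$. It also suggests comparing $v$ with an affine function of $f$ in general.
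\end{remark}

\section{The Liouville theorem via comparison on a slab}
\label{sec: Liouville}

\begin{Theorem}[Completeness $\Rightarrow$ properness]
\label{thm: proper}
On a timelike geodesically complete cosmological spacetime, every weakly $p$-harmonic temporal function $f$, $p<1$, is proper.
\end{Theorem}

\begin{proof}
Let $\tau$ be a smooth Cauchy temporal function, as in (C2), and put $\Sigma_t:=\{\tau=t\}$. The slabs $\{t_0\leq\tau\leq t_1\}$ are compact by (C1). Replacing $f$ by $af+b$ with $a>0$, we may assume that $f>0$ and $w\geq1$ on a neighborhood of $\Sigma_0$.

Fix $t>0$ and let $c=c(t):=\min_{\Sigma_t}f$. By (C3), there is a future timelike unit speed geodesic $\gamma:[0,\ell]\to M$, $\ell=\ell(t)$, which leaves $\Sigma_0$ orthogonally and ends at a point of $\Sigma_t$ where $f=c$. By Lemma \ref{lem: curves}, we have $0<f\circ\gamma<c$ on $[0,\ell)$. In particular, $c>0$. We claim that
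\begin{equation}
\label{eq: comparison}
v\geq1-\frac fc\qquad\text{on }\Omega:=\{0<\tau<t\}.
\end{equation}
Define $\varphi:=\max(1-f/c-v,0)$ on $\Omega$ and $\varphi:=0$ elsewhere. This function vanishes near $\Sigma_0$ by our normalization. It also vanishes near $\Sigma_t$, because $1-f/c\leq0$ on $\Sigma_t$ while $v$ has a positive lower bound on $\Omega$. So $\varphi$ is a nonnegative test function, and Proposition \ref{prop: key} gives
\[
0\leq\int_M\langle d\varphi,d(v+f/c)\rangle_A\dv=-\int_M|d\varphi|_A^2\dv.
\]
Hence $\varphi=0$, which is \eqref{eq: comparison}.

The curve $\gamma|_{(0,\ell)}$ lies in the open set $\Omega\cap\{f<c\}$, where $w\geq(1-f/c)^{1/\beta}$ by \eqref{eq: comparison}. Lemma \ref{lem: curves} and $\beta>1$ now give
\begin{equation}
\label{eq: length}
\ell\leq\int_0^\ell\frac{(f\circ\gamma)'(s)\,ds}{(1-f(\gamma(s))/c)^{1/\beta}}\leq\int_0^c\frac{dy}{(1-y/c)^{1/\beta}}=\frac{\beta}{\beta-1}\,c.
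\end{equation}

Let $\nu$ be the future unit normal of $\Sigma_0$. By completeness, the map $(s,x)\mapsto\exp_x(s\nu_x)$ is defined on the compact set $[0,R]\times\Sigma_0$ for every $R>0$, so $\tau$ is bounded on its image. Therefore $\ell(t)>R$ for all large $t$. By \eqref{eq: length}, $\min_{\Sigma_t}f\to+\infty$ as $t\to+\infty$.

Reversing the time orientation and passing to $-f$ and $-\tau$, we also get $\max_{\Sigma_t}f\to-\infty$ as $t\to-\infty$. Each set $\{|f|\leq R\}$ is thus a closed subset of a compact slab.
\end{proof}

\section{Cosmological splitting via parabolicity}
\label{sec: splitting}

\begin{Theorem}[Properness $\Rightarrow$ splitting]
\label{thm: splitting}
Let $(M,g)$ be a spacetime obeying the strong energy condition, and let $f$ be a proper, weakly $p$-harmonic temporal function, $p<1$. Then statement (iv) of Theorem \ref{thm: main} holds.
\end{Theorem}

\begin{proof}
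Let $\mu$ be the pushforward under $f$ of the measure $|df|_A^2\dv$. Since $f$ is proper, $\mu$ is locally finite and $\psi\circ f$ is a test function for every $\psi\in C_c^\infty(\R)$. Testing $Lf=0$ with it gives $\int\psi'\,d\mu=0$. Hence $\mu=C\,ds$ for a constant $C$.

Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$ and put $\eta_R:=\chi(f/R)$. Testing $Lv\geq0$ with $\eta_R^2/v$ gives
\[
\int_M\eta_R^2|d\log v|_A^2\dv\leq2\int_M\eta_R\langle d\eta_R,d\log v\rangle_A\dv.
\]
By the Cauchy--Schwarz inequality,
\[
\int_M\eta_R^2|d\log v|_A^2\dv\leq4\int_M|d\eta_R|_A^2\dv=\frac4{R^2}\int_\R\chi'(s/R)^2\,d\mu(s)=\frac{4C}R\int_\R\chi'(s)^2\,ds.
\]
Letting $R\to\infty$, Fatou's lemma shows that $v$ is constant. By Proposition \ref{prop: key}, $\Hess f=0$.

The rest is standard. In coordinates we have $\partial_i\partial_jf=\Gamma_{ij}^k\partial_kf$. By induction, $f\in W^{m,\infty}_{loc}$ for all $m$, so $f$ is smooth and $N$ is parallel. Along the integral curves of $N$, the proper function $f$ grows at the constant rate $w$. These curves are therefore complete, and each meets the compact spacelike hypersurface $\Sigma=\{f=0\}$ exactly once. So the flow of $N$ is a diffeomorphism $\R\times\Sigma\to M$. It pulls $g$ back to $dt^2-h$, since $N$ is a unit Killing field normal to $\Sigma$. Finally, for $V\in T\Sigma$ and $a$ so large that $V+aN$ is timelike, $\Ric_h(V,V)=\Ric(V+aN,V+aN)\geq0$.
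\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The implications (i)$\Rightarrow$(iii) and (iii)$\Rightarrow$(iv) are Theorems \ref{thm: proper} and \ref{thm: splitting}. A product with compact Riemannian factor is geodesically complete and has $t$ as a Cauchy temporal function, so (iv) implies (i) and (ii).

Assume (ii) and let $R>0$. Every maximal integral curve of $X$ meets both compact Cauchy surfaces $\{f=\pm R\}$, and $f$ increases strictly along it by Lemma \ref{lem: curves}. Hence the closed set $\{|f|\leq R\}$ lies in $J^+(\{f=-R\})\cap J^-(\{f=R\})$, which is compact by (C1). This proves (iii).
\end{proof}

This completes the proofs of Theorems \ref{thm: main} and \ref{thm: Bartnik}. We close with the two remarks announced in the introduction.

\begin{remark}[Local smoothness]
\label{rem: smooth}
A weakly $p$-harmonic temporal function on an open subset of any spacetime is smooth \cite[Thm.\ 1.5]{Ohanyan}. We have not used this, but it follows from Lemma \ref{lem: W22} by the usual bootstrap, with the same linear theory as in \cite{Ohanyan}. Differentiating \eqref{eq: F} shows that $z:=\partial_kf\in W^{1,2}_{loc}$ solves the locally uniformly elliptic equation
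\[
\partial_i(a^{ij}\partial_jz+b^i)=0,\qquad a^{ij}:=(\partial_{\xi_j}F^i)(x,Df),\quad b^i:=(\partial_{x^k}F^i)(x,Df).
\]
As $a^{ij},b^i$ are locally bounded, $z$ is locally of class $C^{0,\alpha}$ for some $\alpha\in(0,1)$ \cite[Thm.\ 8.24]{GT}. Then $a^{ij},b^i\in C^{0,\alpha}$, so $z\in C^{1,\alpha}$ \cite[Cor.\ 8.36]{GT}. Once $f\in C^{m,\alpha}$ with $m\geq2$, the equation $a^{ij}\partial_i\partial_jf=-(\partial_{x^i}F^i)(x,Df)$ has coefficients and right hand side in $C^{m-1,\alpha}$. Hence $f\in C^{m+1,\alpha}$ \cite[Thm.\ 6.17]{GT}.
\end{remark}

\begin{remark}[$u$-harmonic temporal functions]
\label{rem: u}
Let $u\in C^\infty((0,\infty))$ satisfy $u'>0$ and $u''<0$. Theorem \ref{thm: main} remains true for locally Lipschitz temporal weak solutions of $\Div J=0$, where now $J:=u'(w)N$.

To see this, let $A$ be the derivative of $\xi\mapsto-u'(|\xi|_{g^*})\xi^\sharp/|\xi|_{g^*}$ at $df$, and put $q:=-wu''(w)/u'(w)>0$. Then \eqref{eq: A}, Lemma \ref{lem: W22} and \eqref{eq: nabla J}--\eqref{eq: div} hold with $u'(w)/w$ in place of $w^{p-2}$, since $q$ is never differentiated in their proofs. Define
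\[
\rho:=(n-1)(u')^{-1/(n-1)},\qquad\Psi(r):=\int_0^rs\rho'(s)\,ds,\qquad v:=\Psi(w).
\]
Since $\rho,\rho'>0$, the function $\Psi$ is finite, positive and strictly increasing. We have $q^{-1}A\,df=J$ and $-q^{-1}A\,dv=k\nabla_JJ$. Proposition \ref{prop: key} therefore holds once $L$ and $\langle\cdot,\cdot\rangle_A$ are defined using $q^{-1}A$. The proof of Theorem \ref{thm: splitting} is then unchanged.

In the proof of Theorem \ref{thm: proper} we can no longer rescale $f$. Instead, we fix $m>0$ with $w\geq m$ near $\Sigma_0$ and use $v/\Psi(m)$ in place of $v$. Then \eqref{eq: comparison} becomes $\Psi(w)\geq\Psi(m)(1-f/c)$, and \eqref{eq: length} becomes
\[
\ell\leq\int_0^c\frac{dy}{\Psi^{-1}\big(\Psi(m)(1-y/c)\big)}=\frac c{\Psi(m)}\int_0^m\rho'(s)\,ds\leq\frac{\rho(m)}{\Psi(m)}\,c.
\]
The factor $\rho(m)/\Psi(m)$ does not depend on $t$, so the proof concludes as before.
\end{remark}

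\end{document}
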